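# A sharp criterion and the exact rate for ground-state preparation with a vanishing coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröhlich and Schubnel proved that a finite-level atom coupled to a massless Bose field with strength λ(t) = (t+t₀)^γ, −1/2 < γ < 0, converges to its ground state, provided λ(0) is small and the field correlations decay like t^(−α) with α > 2. We prove that, for any coupling of bounded variation tending to zero, every initial state is driven to the ground state if and only if ∫λ² dt = ∞. No smallness and no rate of correlation decay are assumed, and the atom may have infinitely many levels. For finite-level atoms and α > 1 we also find the exact asymptotics of the failure probability. It is of order 1/t for suitable couplings with the borderline exponent γ = −1/2.

## 1. Model and results

### 1.1 The model

Let $\mathcal H=\mathcal H_S\otimes\mathcal F$, where $\mathcal F$ is the bosonic Fock space over $L^2(\mathbb R^3)$, with vacuum $\Omega$. The atomic Hamiltonian $H_S\ne0$ is self-adjoint, has compact resolvent, and satisfies $\inf\operatorname{spec}H_S=0$. Its eigenprojections are $P_E$, and we write $P=P_0$ and $Q=1-P$. With $\omega(k)=|k|$ and $H_F=d\Gamma(\omega)$, set
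$$H(t)=H_0+\lambda(t)V,\qquad H_0=H_S+H_F,\qquad V=G\otimes\Phi,\qquad \Phi=a(\phi)+a^*(\phi).$$
Here $G=G^*$ is bounded and $\phi,\ \omega^{-1/2}\phi\in L^2$. The spectral density and the correlation function are
$$J(r)=r^2\int_{S^2}|\phi(rn)|^2\,dn,\qquad f(t)=\int_0^\infty J(r)e^{-irt}\,dr .$$
Thus $\int_0^\infty(1+r^{-1})J(r)\,dr<\infty$.

A *schedule* is a right-continuous function $\lambda:[0,\infty)\to\mathbb R$ of finite total variation with $\lambda(t)\to0$. Every right-continuous function that decreases to zero is a schedule. Let $U(t,s)$ be the propagator and $\Psi_t=U(t,0)\Psi$. For a unit vector $\Psi$, the probability that the preparation has failed at time $t$ is $\|Q\Psi_t\|^2$.

### 1.2 Previous results

To my knowledge, the best result on this problem is that of Fröhlich and Schubnel [1]. They prove $\|Q\Psi_t\|\to0$ under the following hypotheses:

- $\dim\mathcal H_S<\infty$, the spectrum of $H_S$ is simple, and the Fermi golden rule condition holds;
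- $|f(t)|\le C(1+|t|)^{-\alpha}$ with $\alpha>2$;
- $\lambda(t)=(t+t_0)^\gamma$ with $-\frac12<\gamma<0$, and $\lambda(0)$ is small;
- the field starts in the vacuum or in a suitably regular state with finitely many photons.

Their theorem gives no rate of convergence.

The proof in [1] adapts the polymer expansion of De Roeck and Kupiainen, who treat small *constant* coupling. They prove convergence to a steady state for $f\in L^1$ [2], and for all initial vectors when $\int(1+|t|)^\epsilon|f|\,dt<\infty$ for some $\epsilon>0$ [3]. The error bounds for Markovian master equations in [4, 5] also require integrable correlations, with at least a first moment.

### 1.3 New results

Let $\mathcal B$ be the closure of the set of positive Bohr frequencies $E-E'$. Let $\mathcal O$ be the open set of those $r>0$ that have a neighbourhood on which $\operatorname{ess\,inf}J>0$. We use two local assumptions.

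**(U)** The function $rJ(r)$ is essentially bounded near each point of $\mathcal B$.

**(F)** For every eigenvector $\psi$ of $H_S$ with eigenvalue $E>0$, there is $E'<E$ with $E-E'\in\mathcal O$ and $P_{E'}G\psi\neq0$.

If $f\in L^1$, then $J$ is bounded and continuous. In that case (U) holds automatically, and for simple spectrum (F) is the golden rule condition of [1].

**Theorem 1 (sharp criterion).** *Assume (U) and (F), and let $\lambda$ be any schedule. Then*
$$\lim_{t\to\infty}\|Q\Psi_t\|=0\ \text{ for every }\Psi\in\mathcal H\quad\Longleftrightarrow\quad\int_0^\infty\lambda(t)^2\,dt=\infty .$$

If the ground state is simple, the left side says that the reduced state of the atom converges to it in trace norm. So Theorem 1 contains the main theorem of [1].

For example, take $\phi(k)=|k|^\beta\mathbf 1_{|k|\le L}$. Assumption (U) holds for every $\beta>-1$. The result of [1] needs $\beta>-\frac12$, which excludes the standard form factor $|k|^{-1/2}$. Moreover, the sharp cutoff gives $f\notin L^1$, so none of [1–5] applies to this example.

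For the second theorem let $\dim\mathcal H_S<\infty$, let $P=|\varphi\rangle\langle\varphi|$, and let $J$ be continuous. For $\nu\in\mathcal B$ put $G_\nu=\sum_{E-E'=\nu}P_{E'}GP_E$. Let $\Gamma$ be the largest number such that
$$2\pi\sum_{\nu\in\mathcal B}\nu J(\nu)\,G_\nu^*G_\nu\ \ge\ \Gamma H_S. \tag{1.1}$$
The left side commutes with $H_S$, so (F) implies $\Gamma>0$. For a two-level atom, $\Gamma$ is the golden rule width. For $E>0$ put
$$c_E=\|P_EG\varphi\|^2\int_0^\infty\frac{J(r)}{(r+E)^2}\,dr .$$
Applying (F) to the first excited level shows that $c_*:=\sum_{E>0}c_E>0$.

**Theorem 2 (exact rate).** *Let $\dim\mathcal H_S<\infty$, with simple ground state. Assume (F) and $|f(t)|\le C(1+|t|)^{-\alpha}$ for some $\alpha>1$. Let $\lambda>0$ be $C^1$ and decrease to $0$, with $(t+t_0)\lambda(t)^2$ nondecreasing for some $t_0>0$. Put $\kappa=\lim t\lambda(t)^2\in(0,\infty]$. Let $\Psi=\psi\otimes\Omega$ with $\|\psi\|=1$.*

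*(a) If $\kappa\Gamma>1$, then $\|P_E\Psi_t\|^2/\lambda(t)^2\to c_E$ for every $E>0$. In particular,*
$$\|Q\Psi_t\|^2=(c_*+o(1))\,\lambda(t)^2 .$$

*(b) If $\kappa\Gamma\le1$, then $\|Q\Psi_t\|^2=O(t^{-p})$ for every $p<\kappa\Gamma$.*

The schedules of [1] have $\kappa=\infty$, so their failure probability is asymptotic to $c_*t^{2\gamma}$. The borderline schedule $\lambda^2=\kappa/(t+t_0)$ with $\kappa>1/\Gamma$ is faster than all of them: its failure probability is asymptotic to $c_*\kappa/t$.

Both theorems concern zero temperature and vanishing coupling. They do not supersede the thermal or constant-coupling results of [1–3].

### 1.4 Method

The total energy stays bounded, so only finitely much energy can be radiated. Plancherel's theorem turns this into an $L^2$ bound in time on the de-excitation amplitude, which gives relaxation on average. A second use of Plancherel's theorem shows that the atomic energy varies slowly on the time scale $\int\lambda^2$, and this removes the average.

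The idea of deducing relaxation from finiteness of the radiated energy is due, for classical fields, to Komech, Spohn and Kunze [6]. Frequency-filtered operators like $G_\chi$ below are used in dissipative state preparation [7]. The Fourier solution of the commutator equation in Lemma 5 is the one in [8].

## 2. Preliminaries

We write $\hat\zeta(r)=\int e^{ir\tau}\zeta(\tau)\,d\tau$, so that $\|\hat\zeta\|_2^2=2\pi\|\zeta\|_2^2$, also for Hilbert-space-valued functions. We also write
$$\langle X\rangle_t=\langle\Psi_t,X\Psi_t\rangle,\qquad X^\tau=e^{i\tau H_0}Xe^{-i\tau H_0},\qquad \Lambda(s,t)=\int_s^t\lambda^2 .$$
We use the standard bounds (see e.g. [9])
$$\|a^\#(g_1)\cdots a^\#(g_n)(H_F+1)^{-n/2}\|\le C\prod_i\|(1+\omega^{-1})^{1/2}g_i\|,\qquad n=1,2. \tag{2.1}$$

In this section we allow the slightly more general Hamiltonian
$$H(t)=H_0+W(t),\qquad W(t)=\lambda(t)V+\mu(t)G,$$
where $\mu$ is a second schedule. The case $\mu\ne0$ is needed only in Section 4.

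The propagator is defined by the Dyson series. As is standard, it preserves $\mathcal D=\bigcap_nD(N^n)$, where $N$ is the number operator, and it solves the interaction-picture Schrödinger equation on $\mathcal D$.

**Lemma 3.** *We have $\sup_{s,t\ge0}\|(H_0+1)U(t,s)(H_0+1)^{-1}\|\le C$, where $C$ depends on $\lambda,\mu$ only through a bound on their total variations. For $\Psi\in D(H_0)$, the energy $\mathcal E(t)=\langle H(t)\rangle_t$ satisfies*
$$\mathcal E(t)-\mathcal E(s)=\int_{(s,t]}\big(\langle V\rangle_\sigma\,d\lambda(\sigma)+\langle G\rangle_\sigma\,d\mu(\sigma)\big). \tag{2.2}$$

*Proof.* By (2.1), the graph norms of $H(t)$ and $H_0$ are equivalent, uniformly in $t$. If $\lambda,\mu\in C^1$, then $U(t,s)$ preserves $D(H_0)$ by Kato's theorem [10]. Differentiating matrix elements gives, on $D(H_0)$,
$$U(t,s)^*H(t)U(t,s)=H(s)+\int_s^tU(\sigma,s)^*\dot W(\sigma)U(\sigma,s)\,d\sigma .$$
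This gives (2.2), and Grönwall's inequality gives the bound.

In general, replace $\lambda$ by $\lambda_n(t)=\int\lambda(t+x/n)\varrho(x)\,dx$, where $\varrho\in C_c^\infty(0,1)$ is a probability density, and do the same with $\mu$. The total variations do not increase. The Dyson series shows that the propagators converge strongly, locally uniformly in time. The bound passes to the limit by lower semicontinuity. By interpolation the solutions converge in $D(H_0^{1/2})$, so (2.2) passes to the limit too. ∎

From now on $\Psi$ is a unit vector in $\mathcal D\cap D(H_0)$. Define the vectors
$$\xi_t(X)=U(t,0)^*X\Psi_t,\qquad u(t)=\lambda(t)\xi_t(G).$$
Note that $\|\xi_t(X)\|=\|X\Psi_t\|$. Suppose $X$ is a sum of terms $D\otimes1$ and $D\otimes a^\#(g)$ with $D$ bounded. Then Duhamel's formula reads
$$\xi_t(X)-\xi_s(X^{t-s})=i\int_s^t\xi_\sigma\big([W(\sigma),X^{t-\sigma}]\big)\,d\sigma. \tag{2.3}$$

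Let $A_t(k)=e^{it|k|}U(t,0)^*a(k)\Psi_t$, an element of $L^2(\mathbb R^3;\mathcal H)$. Then $\int|k|\,\|A_t(k)\|^2dk=\langle H_F\rangle_t$. Applying (2.3) to $X=a(e^{-it\omega}g)$ for arbitrary $g$ gives
$$A_t(k)-A_s(k)=-i\phi(k)\,I_{s,t}(|k|),\qquad I_{s,t}(r):=\int_s^te^{ir\sigma}u(\sigma)\,d\sigma. \tag{2.4}$$

## 3. Proof of Theorem 1

Here $\mu=0$. Put $M=\sup_t\|(H_0+1)\Psi_t\|$, which is finite by Lemma 3. By (2.1), $\|\Phi\Psi_t\|\le CM$. Let $v(s)$ be the variation of $\lambda$ on $[s,\infty)$. Then $\sup_{t\ge s}|\lambda(t)|\le v(s)$ and $v(s)\to0$.

For complex-valued $\chi=\hat\zeta\in C_c^\infty(\mathcal O)$, define the bounded atomic operator
$$G_\chi=\int\zeta(\tau)G^{-\tau}d\tau,\qquad\text{so that}\qquad P_{E'}G_\chi P_E=\chi(E-E')P_{E'}GP_E .$$

**Lemma 4 (dissipation).** *There are $h\in L^2(0,\infty)$ and $C<\infty$ such that*
$$|\lambda(t)|\,\|G_\chi\Psi_t\|\le h(t)+C\lambda(t)^2 .$$

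*Proof.* By (2.4), for every $T$,
$$\int_0^\infty rJ(r)\|I_{0,T}(r)\|^2dr=\int|k|\,\|A_T(k)-A_0(k)\|^2dk\le4M .$$
Since $\chi$ has compact support in $\mathcal O$, we have $|\chi(r)|^2\le CrJ(r)$ almost everywhere. The function $\chi I_{0,T}$ is the Fourier transform of $\zeta*(\mathbf 1_{[0,T]}u)$. Hence the latter is bounded in $L^2$, uniformly in $T$. Extend $u$ and $\lambda$ by zero to negative times. Fatou's lemma gives $\zeta*u\in L^2(\mathbb R;\mathcal H)$.

Let $w(t,\tau)$ be the variation of the extended $\lambda$ on $[t-|\tau|,t+|\tau|]$. It is bounded, and $\int w(t,\tau)\,dt\le C|\tau|$. Therefore $\|w(\cdot,\tau)\|_2\le C|\tau|^{1/2}$. If $t\geq 0$ and $t-\tau\ge0$, then (2.3) gives
$$\|\xi_{t-\tau}(G)-\xi_t(G^{-\tau})\|\le C|\tau|\big(|\lambda(t)|+w(t,\tau)\big).$$
Consequently
$$\|u(t-\tau)-\lambda(t)\xi_t(G^{-\tau})\|\le C(1+|\tau|)\big(\lambda(t)^2+w(t,\tau)\big).$$
This also holds for $t-\tau<0$, because then $|\lambda(t)|\le w(t,\tau)$. Integrating against $\zeta(\tau)$ proves the claim with
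$$h(t)=\|\zeta*u(t)\|+C\int|\zeta(\tau)|(1+|\tau|)\,w(t,\tau)\,d\tau .$$
This function is in $L^2$ by Minkowski's inequality. ∎

**Lemma 5 (slow variation).** *For each $\eta>0$ there is $C_\eta$ such that, if $s\le t$ and $\Lambda(s,t)\le1$,*
$$|\langle H_S\rangle_t-\langle H_S\rangle_s|\le\eta+C_\eta\big(v(s)+\Lambda(s,t)^{1/2}\big).$$
*The constant $C_\eta$ depends on $\Psi$ and $\lambda$ only through a bound on $M$.*

*Proof.* By (2.2), $|\langle H_0\rangle_t-\langle H_0\rangle_s|\le Cv(s)$. It therefore suffices to prove the estimate with $H_F$ in place of $H_S$.

Put $L=M^2/\eta$ and write $H_F=H_F^{\le}+H_F^{>}$, where $H_F^>=d\Gamma(\omega\mathbf 1_{\omega>L})$. The operator $H_F^>$ commutes with $H_0$, is dominated by it, and has spectrum in $\{0\}\cup[L,\infty)$. Hence $0\le H_F^>\le H_0^2/L$, and its expectation always lies in $[0,\eta]$. For the other part, (2.4) and the triangle inequality give
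$$|\langle H_F^\le\rangle_t-\langle H_F^\le\rangle_s|\le2M^{1/2}\Big(\int_0^LrJ(r)\|I_{s,t}(r)\|^2dr\Big)^{1/2}. \tag{3.1}$$

*Resonant frequencies.* By (U) and compactness, there is $d>0$ such that $rJ(r)\le C_\eta$ almost everywhere on
$$\Sigma=\{r\in(0,L]:\operatorname{dist}(r,\mathcal B)<d\}.$$
By Plancherel's theorem, $\Sigma$ contributes at most $C_\eta\Lambda(s,t)$ to the integral in (3.1).

*Nonresonant frequencies.* Let $r\in(0,L]\setminus\Sigma$ and $d_r=\min(r,d)$. Then $|r+E'-E|\ge d_r$ for all eigenvalues $E,E'$. Fix $\varrho\in L^1(\mathbb R)$ with $\hat\varrho(x)=1/x$ for $|x|\ge1$. Such a $\varrho$ exists because a smooth function equal to $1/x$ for $|x|\geq1$ belongs to $H^1(\mathbb R)$. Define
$$T_r=\int\varrho(d_r\tau)e^{ir\tau}G^\tau d\tau .$$
Then $\|T_r\|\le C/d_r$ and $P_{E'}T_rP_E=P_{E'}GP_E/(r+E'-E)$. Comparing matrix elements shows that
$$e^{ir\tau}T_r^\tau-T_r=i\int_0^\tau e^{ir\tau'}G^{\tau'}d\tau'.$$
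Hence $F(\sigma)=e^{ir\sigma}\xi_\sigma(T_r)$ is locally Lipschitz, and almost everywhere
$$F'(\sigma)=ie^{ir\sigma}\xi_\sigma(G)+i\lambda(\sigma)e^{ir\sigma}\xi_\sigma([V,T_r]).$$
Multiply by $\lambda(\sigma)$, integrate over $[s,t]$, and integrate $\lambda F'$ by parts. This gives
$$\|I_{s,t}(r)\|\le C\big(v(s)+\Lambda(s,t)\big)/d_r .$$
Finally, $\int_0^LrJ(r)d_r^{-2}dr<\infty$, because $\int(1+r^{-1})J<\infty$. Inserting both contributions into (3.1) proves the lemma. ∎

**Sufficiency.** Suppose $\int\lambda^2=\infty$. Since $\|QU(t,0)\|\le1$, it is enough to treat the dense set of vectors $\Psi$ considered above.

Fix $\delta\in(0,1]$, and for each $s$ choose $t_s$ with $\Lambda(s,t_s)=\delta$. Let $\rho_t$ be the reduced state of the atom, and put
$$\bar\rho_s=\delta^{-1}\int_s^{t_s}\lambda(t)^2\rho_t\,dt .$$
These density matrices satisfy $\operatorname{tr}(\bar\rho_sH_S^2)\le M^2$. Since $H_S$ has compact resolvent, the density matrices obeying this bound form a trace-norm compact set, and $\rho\mapsto\operatorname{tr}(\rho H_S)$ is continuous on it. By Lemma 4,
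$$\operatorname{tr}(G_\chi\bar\rho_sG_\chi^*)\le2\delta^{-1}\int_s^\infty h^2+Cv(s)^2\longrightarrow0\qquad(s\to\infty).$$
So every limit point of $\bar\rho_s$ is supported in $\mathcal N=\bigcap_\chi\ker G_\chi$.

We have $G_\chi e^{i\tau H_S}=e^{i\tau H_S}G_{\chi_\tau}$ with $\chi_\tau(r)=e^{ir\tau}\chi(r)$. Hence $\mathcal N$ is invariant under the group $e^{i\tau H_S}$, and is therefore spanned by eigenvectors of $H_S$. By (F), it contains no eigenvector with $E>0$. Thus $\mathcal N\subset\operatorname{Ran}P$, and $\operatorname{tr}(\bar\rho_sH_S)\to0$.

Averaging the estimate of Lemma 5 over $[s,t_s]$ with weight $\lambda^2/\delta$ now gives
$$\limsup_{s\to\infty}\langle H_S\rangle_s\le\eta+C_\eta\delta^{1/2}.$$
Let $\delta\to0$ and then $\eta\to0$. Since $Q\le CH_S$, we obtain $\|Q\Psi_s\|\to0$.

**Necessity.** Fix a unit eigenvector $\psi$ with eigenvalue $E>0$, and first take $\Psi=\psi\otimes\Omega$. By Lemma 3, $M$ is bounded uniformly over all schedules with $v(0)\le1$. Apply Lemma 5 with $s=0$ and $\eta=E/4$. It yields $c>0$, independent of the schedule, such that
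$$v(0)+\int_0^\infty\lambda^2\le c\quad\Longrightarrow\quad \frac E2\le\langle H_S\rangle_t\le M\|Q\Psi_t\|\ \text{ for all }t. \tag{3.2}$$
If $\int\lambda^2<\infty$, the shifted schedule $\lambda(s+\cdot)$ satisfies the hypothesis of (3.2) for large $s$. The initial state $U(s,0)^*(\psi\otimes\Omega)$ then has $\liminf\|Q\Psi_t\|>0$. ∎

In particular, (3.2) shows that for $\lambda=(t+t_0)^\gamma$ with $\gamma<-\frac12$ and $\lambda(0)$ small, preparation already fails for a product state $\psi\otimes\Omega$.

## 4. Proof of Theorem 2

We split the energy into three parts: the ground-state energy shift, the energy of the dressed atomic excitation, and the radiated energy. We then show that the third part grows at the expense of the second.

### 4.1 Elementary estimates

The hypotheses on $\lambda$ imply
$$\lambda(t)^2\ge\frac c{1+t},\qquad 0\le-\frac d{dt}\log\lambda^2\le\frac1{t+t_0}=(\kappa^{-1}+o(1))\lambda^2,\qquad|\dot\lambda|\le C\lambda^3. \tag{4.1}$$
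In particular Theorem 1 applies, so
$$y(t):=\|Q\Psi_t\|+\lambda(t)\longrightarrow0 .$$

Let $1\le b\le2$. For $\sigma'\le s$ we have $\lambda(\sigma')^b\le\lambda(s)^b(s+t_0)/(\sigma'+t_0)$. Splitting the integral below at $s/2$ therefore gives, for $\sigma\ge s$,
$$(1+\sigma)^{-\alpha}+\int_0^s\frac{\lambda(\sigma')^b\,d\sigma'}{(1+\sigma-\sigma')^\alpha}\le C\lambda(s)^b\big[(1+\sigma-s)^{1-\alpha}+\varepsilon(s)\big], \tag{4.2}$$
where $\varepsilon(s)=(1+s)^{1-\alpha}\log(2+s)\to0$. The same splitting shows that, for locally bounded $h\ge0$,
$$h=O(\lambda^b)\ \Longrightarrow\ (1+t)^{-\alpha}+\int_0^t\frac{h(\sigma)\,d\sigma}{(1+t-\sigma)^{\alpha}}=O(\lambda(t)^b), \tag{4.3}$$
and that this implication also holds with $o$ in place of $O$.

### 4.2 Reduction to $PGP=0$

Let $g_0=\langle\varphi,G\varphi\rangle$, and let $U_0(t)$ be the unitary propagator on $\mathcal F$ generated by $g_0\lambda(t)\Phi^t$. Since $[\Phi^s,\Phi^t]=-2i\operatorname{Im}f(t-s)$,
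$$U_0(t)^*\Phi^tU_0(t)=\Phi^t+2g_0\operatorname{Im}\int_0^tf(t-s)\lambda(s)\,ds .$$
Hence the vector $e^{-itH_F}U_0(t)^*e^{itH_F}\Psi_t$ evolves under the Hamiltonian of Section 2, with $G$ replaced by $G-g_0$ and with
$$\mu(t)=2g_0\lambda(t)\operatorname{Im}\int_0^tf(t-s)\lambda(s)\,ds .$$
The derivative of the last integral is $f(t)\lambda(0)+\int_0^tf(t-s)\dot\lambda(s)\,ds$. This is integrable, and it is $o(\lambda^2)$ by (4.3). So $\mu$ is a $C^1$ schedule, and
$$\mu=O(\lambda^2),\qquad\dot\mu=o(\lambda^3). \tag{4.4}$$

The transformation leaves unchanged the initial vector, the reduced state of the atom, and the quantities $G_\nu,\Gamma,c_E$. We may therefore assume from now on that $PGP=0$ and $W=\lambda V+\mu G$, with (4.4). In particular $\langle G\rangle_t=O(y)$.

### 4.3 Dressing

Let $\mathcal M$ be the space of smooth real functions on $[0,\infty)$ with $|m^{(n)}(r)|\le C_n(1+r)^{-1-n}$ for all $n$. If $m,\tilde m\in\mathcal M$, then $r\,m\tilde m\in\mathcal M$.

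Each $m\in\mathcal M$ has an extension to $\mathbb R$ that lies in every Sobolev space $H^n$. Hence $m=\hat\zeta$ with $(1+|\tau|)^n\zeta\in L^1$ for all $n$. The function $f_m$ below then equals $\zeta*f$, and so
$$f_m(t):=\int_0^\infty m(r)J(r)e^{-irt}dr=O\big((1+|t|)^{-\alpha}\big)\qquad(m\in\mathbb R+\mathcal M). \tag{4.5}$$

Since $A_0=0$, (2.4) gives $\xi_t(a(m(\omega)\phi))=-i\int_0^tf_m(t-\sigma)u(\sigma)\,d\sigma$. Using (4.3) and the identity $\|a^*(g)\Xi\|^2=\|a(g)\Xi\|^2+\|g\|^2\|\Xi\|^2$, we obtain
$$\|a(m(\omega)\phi)\Psi_t\|\le C\lambda,\qquad\|Qa^*(m(\omega)\phi)\Psi_t\|\le Cy\qquad(m\in\mathbb R+\mathcal M). \tag{4.6}$$

Define the dressed excitation $z_t$ and its energy $\mathcal X(t)$ by
$$K=\sum_{E>0}P_EGP\otimes a^*\Big(\frac{\phi}{\omega+E}\Big),\qquad Z_t=Q+\lambda(t)K,\qquad z_t=Z_t\Psi_t,\qquad\mathcal X(t)=\langle z_t,H_Sz_t\rangle .$$
Note that $z_t\in\operatorname{Ran}Q$. By (4.6) and the same identity,
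$$\|P_EK\Psi_t\|^2=c_E+O(y^2),\qquad\|z_t\|\le Cy,\qquad y\le C(\mathcal X^{1/2}+\lambda). \tag{4.7}$$
Since $[H_0,K]=QGP\,a^*(\phi)$ and $[V,Q]=(PGQ-QGP)\Phi$, we have
$$[H(t),Z_t]=\lambda PGQ\,\Phi-\lambda QGP\,a(\phi)+\lambda^2[V,K]+\mu[G,Z_t].$$
Therefore (2.1), Lemma 3 and (4.6) give
$$\|[H(t),Z_t]\Psi_t\|+\|\dot Z_t\Psi_t\|\le C\lambda y,\qquad\|\Phi z_t\|\le Cy. \tag{4.8}$$

Next we dress the photon amplitude. Let $\theta$ be smooth and real, with $\theta(r)=0$ for $r\le\|H_S\|+1$ and $\theta(r)=1$ for $r\ge\|H_S\|+2$. Put
$$R_r=\sum_{E'>0}\frac{P_{E'}GP}{r+E'}+\theta(r)\sum_{E'\ge0,\,E>0}\frac{P_{E'}GP_E}{r+E'-E}.$$
The scalar coefficients in $R_r$ belong to $\mathcal M$, and those in $rR_r$ belong to $\mathbb R+\mathcal M$. Moreover,
$$rR_r+[H_S,R_r]=G-(1-\theta(r))GQ.$$
Define
$$B_t(r)=I_{0,t}(r)+i\lambda(t)e^{irt}\xi_t(R_r),\qquad\mathcal R(t)=\int_0^\infty rJ(r)\|B_t(r)\|^2dr .$$
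The quantity $\mathcal R$ is the radiated energy. By (2.4),
$$-i\phi(k)B_t(|k|)=e^{it|k|}U(t,0)^*\big(a(k)+\lambda\phi(k)R_{|k|}\big)\Psi_t. \tag{4.9}$$
Differentiating the definition of $B_t$ gives
$$\partial_tB_t(r)=e^{irt}S_t(r),\qquad S_t(r)=\xi_t\Big(\lambda(1-\theta(r))GQ+i\dot\lambda R_r-\lambda[G,R_r](\lambda\Phi+\mu)\Big). \tag{4.10}$$

We write $O_{\mathcal M}(h)$ for a finite sum $\sum_jm_j(r)F_j(t)$ with fixed $m_j\in\mathcal M$ and $\|F_j(t)\|\le Ch(t)$. In this notation,
$$B_0=O_{\mathcal M}(1),\qquad S_t=O_{\mathcal M}(\lambda y). \tag{4.11}$$

### 4.4 Energy balance

**Lemma 6.** *Let $\Delta=\sum_{E>0}\|P_EG\varphi\|^2\int J(r)(r+E)^{-1}dr$. Then*
$$\mathcal E+\Delta\lambda^2=\mathcal X+\mathcal R+O(\lambda^2y),\qquad\frac d{dt}(\mathcal E+\Delta\lambda^2)=o(\lambda^2y^2).$$

*Proof.* Expanding $\mathcal R$ by means of (4.9) gives
$$\mathcal E-\mathcal R=\langle H_S\rangle_t+\mu\langle G\rangle_t+2\lambda\operatorname{Re}\int\big\langle a(k)\Psi_t,\phi(k)(G-|k|R_{|k|})\Psi_t\big\rangle dk-\lambda^2\int rJ\|R_r\Psi_t\|^2dr .$$
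The second term is $O(\lambda^2y)$.

In the third term, insert $P+Q$ to the right of $G-|k|R_{|k|}$. The $Q$ part is $O(\lambda^2y)$ by (4.6). Since $(G-rR_r)P=\sum_{E>0}E(r+E)^{-1}P_EGP$, the $P$ part equals $2\lambda\operatorname{Re}\langle H_SK\rangle_t$.

In the last term, replace $\Psi_t$ by $P\Psi_t$. This shows that the term equals $-\lambda^2(\Delta-\sum_EEc_E)+O(\lambda^2y)$.

On the other hand, (4.7) gives
$$\mathcal X=\langle H_S\rangle_t+2\lambda\operatorname{Re}\langle H_SK\rangle_t+\lambda^2\sum_{E>0}Ec_E+O(\lambda^2y^2).$$
Comparing the two expansions proves the first assertion.

For the second, (4.9) gives
$$\xi_t\Big(a(\phi)+\lambda\int JR_r\,dr\Big)=-i\int J(r)e^{-irt}B_t(r)\,dr .$$
By (4.10), (4.11) and (4.5), the norm of the right side is at most
$$C(1+t)^{-\alpha}+C\int_0^t(1+t-\sigma)^{-\alpha}(\lambda y)(\sigma)\,d\sigma .$$
This is $o(\lambda)$ by (4.3). Since $Q\Psi_t\to0$, it follows that
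$$\langle V\rangle_t=2\operatorname{Re}\langle G\Psi_t,a(\phi)\Psi_t\rangle=-2\Delta\lambda+o(\lambda).$$
By (2.2), the derivative in question is $\dot\lambda(\langle V\rangle_t+2\Delta\lambda)+\dot\mu\langle G\rangle_t$. This is $o(\lambda^4)+o(\lambda^3y)=o(\lambda^2y^2)$. ∎

### 4.5 Growth of the radiated energy

Fix $p\in(0,1]$ with $p<\kappa\Gamma$, and put
$$Y(t)=\max_{\sigma\le t}\frac{y(\sigma)}{\lambda(\sigma)^p}\ \ge\ Y(0)>0 .$$
Call $[s,t]$ a *block* if $\Lambda(s,t)\le1$. By (4.1), $\lambda$ is comparable to $\lambda(s)$ on a block, so $t-s\le C\lambda(s)^{-2}$. Put $\bar y=Y(t)\lambda(s)^p$. Then $\lambda\le y\le\bar y$ on the block. Below, $o(\cdot)$ refers to $s\to\infty$, uniformly over blocks.

**Lemma 7.** *For every $\Gamma'\in(0,\Gamma)$,*
$$\mathcal R(t)-\mathcal R(s)\ge\Gamma'\int_s^t\lambda^2\mathcal X\,d\sigma-o(\bar y^2).$$

*Proof.* Write
$$\mathcal R(t)-\mathcal R(s)=\int rJ\|B_t-B_s\|^2dr+2\operatorname{Re}\int rJ\langle B_t-B_s,B_s\rangle\,dr .$$

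*The cross term.* By (4.10), (4.11) and (4.5), its modulus is at most
$$C\int_s^t(\lambda y)(\sigma)\Big[(1+\sigma)^{-\alpha}+\int_0^s\frac{(\lambda y)(\sigma')\,d\sigma'}{(1+\sigma-\sigma')^\alpha}\Big]d\sigma .$$
By (4.2) with $b=1+p$, this is at most
$$C\bar y^2\lambda(s)^2\int_0^{C\lambda(s)^{-2}}\big[(1+\tau)^{1-\alpha}+\varepsilon(s)\big]d\tau=o(\bar y^2).$$

*The square.* For $\nu\in\mathcal B$ choose $\chi_\nu\in C_c^\infty(0,\|H_S\|+1)$ with disjoint supports, such that $0\le\chi_\nu\le1$, $\chi_\nu(\nu)=1$, and $rJ(r)\ge(\Gamma'/\Gamma)\nu J(\nu)$ on $\operatorname{supp}\chi_\nu$. This is possible because $J$ is continuous. Define $u_\nu$ by $\hat u_\nu=\chi_\nu(B_t-B_s)$. By Plancherel's theorem,
$$\int rJ\|B_t-B_s\|^2dr\ge\frac{\Gamma'}\Gamma\sum_\nu2\pi\nu J(\nu)\|u_\nu\|_{L^2[s,t]}^2 .$$
We claim that
$$\big\|u_\nu(\sigma)-\lambda(\sigma)\xi_\sigma(G_\nu Z_\sigma)\big\|_{L^2([s,t],d\sigma)}\le C\lambda(s)\bar y. \tag{4.12}$$
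Since $\|\lambda G_\nu z\|_{L^2[s,t]}\le C\bar y$, the claim implies
$$\|u_\nu\|^2_{L^2[s,t]}\ge\int_s^t\lambda^2\|G_\nu z_\sigma\|^2d\sigma-C\lambda(s)\bar y^2.$$
The lemma then follows from (1.1).

It remains to prove (4.12). Where $\theta(r)=0$, formulas (4.10), (4.6), (4.1) and (4.4) give
$$S_\sigma(r)=\xi_\sigma\big(\lambda GZ_\sigma-\lambda^2GK-\lambda^2[G,R_r]P\,a^*(\phi)\big)+O_{\mathcal M}(\lambda^2y).$$
Hence $u_\nu$ is a finite sum of terms $\zeta*(\mathbf 1_{[s,t]}F)$, with fixed $\hat\zeta\in C_c^\infty(0,\infty)$. The terms are of three types:

1. a single term with $\hat\zeta=\chi_\nu$ and $F(\sigma)=\lambda(\sigma)\xi_\sigma(GZ_\sigma)$;
2. terms with $F(\sigma)=\lambda(\sigma)^2\xi_\sigma(X)$, where $X=DP\otimes a^*(g)$, $D$ is a matrix, and $g=\phi$ or $g=\phi/(\omega+E)$ with $E>0$;
3. terms with $\|F\|\le C\lambda^2y$.

By Young's inequality, a term of type 3 has $L^2$ norm at most $C\lambda(s)^2\bar y(t-s)^{1/2}\le C\lambda(s)\bar y$.

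For types 1 and 2 put, respectively,
$$F(\sigma;\tau)=\lambda(\sigma)\xi_\sigma(G^{-\tau}Z_\sigma),\qquad F(\sigma;\tau)=\lambda(\sigma)^2\xi_\sigma(X^{-\tau}).$$
For $\sigma\in[s,t]$ and all $\tau$, we have $\|F(\sigma;\tau)\|\le C\lambda(s)\bar y$. If also $\sigma-\tau\in[s,t]$, then
$$\|F(\sigma-\tau)-F(\sigma;\tau)\|\le C|\tau|\lambda(s)^2\bar y. \tag{4.13}$$
For type 2, this follows from (2.3), (2.1), Lemma 3 and (4.1). For type 1, differentiate $\sigma'\mapsto\lambda(\sigma')\xi_{\sigma'}(\tilde GZ_{\sigma'})$, where $\tilde G=G^{\sigma-\tau-\sigma'}$. The derivative is
$$\dot\lambda\,\xi_{\sigma'}(\tilde GZ)+\lambda\,\xi_{\sigma'}\Big(i[G,\tilde G](\lambda\Phi+\mu)Z+\tilde G\big(i[H,Z]+\dot Z\big)\Big).$$
It is $O(\lambda^2y)$ by (4.7) and (4.8). Integrating from $\sigma-\tau$ to $\sigma$ gives (4.13).

Since $\zeta$ is a Schwartz function, these two bounds yield, for $\sigma\in[s,t]$,
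$$\Big\|\zeta*(\mathbf 1_{[s,t]}F)(\sigma)-\int\zeta(\tau)F(\sigma;\tau)\,d\tau\Big\|\le C\lambda(s)\bar y\Big(\lambda(s)+\frac1{1+\operatorname{dist}(\sigma,\{s,t\})}\Big).$$
The right side has $L^2[s,t]$ norm at most $C\lambda(s)\bar y$.

For type 1, the integral on the left equals $\lambda(\sigma)\xi_\sigma(G_\nu Z_\sigma)$. For type 2 it vanishes, because
$$X^{-\tau}=\sum_{E'\ge0}P_{E'}DP\otimes a^*\big(e^{-i\tau(E'+\omega)}g\big)\qquad\text{and}\qquad\hat\zeta(-E'-\omega)=0 .$$
This proves (4.12). ∎

### 4.6 Conclusion

Since $\lambda^2y\le\lambda y^2$, Lemmas 6 and 7 give, on every block,
$$\mathcal X(t)+\Gamma'\int_s^t\lambda^2\mathcal X\,d\sigma\le\mathcal X(s)+o(\bar y^2). \tag{4.14}$$
Applying this to the sub-blocks $[s,\sigma]$ and $[\sigma,t]$ shows that, for $\sigma\in[s,t]$,
$$\mathcal X(t)-o(\bar y^2)\le\mathcal X(\sigma)\le\mathcal X(s)+o(\bar y^2).$$
Insert the lower bound into the integral in (4.14). We obtain
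$$(1+\Gamma'\Lambda(s,t))\,\mathcal X(t)\le\mathcal X(s)+o(\bar y^2),\qquad\max_{[s,t]}\mathcal X\le\mathcal X(s)+o(\bar y^2). \tag{4.15}$$

Choose $p/\kappa<\Gamma''<\Gamma'<\Gamma$. Then choose $\ell\in(0,1]$ so small that
$$\vartheta:=\frac{e^{\Gamma''\ell}}{1+\Gamma'\ell}<1 .$$
Define $s_n\to\infty$ by $\Lambda(s_n,s_{n+1})=\ell$. By (4.1), if $s_0$ is large enough, then $\lambda(s_n)^{2p}\le e^{\Gamma''\ell}\lambda(s_{n+1})^{2p}$ for all $n$.

Put $x=\mathcal X/\lambda^{2p}$ and $\bar x_n=1+\max_{[0,s_n]}x$. By (4.7), $Y(s_n)^2\le C\bar x_n$. So (4.15) provides numbers $\epsilon_n\ge0$ with $\epsilon_n\to0$ and
$$x(s_{n+1})\le\vartheta x(s_n)+\epsilon_n\bar x_{n+1},\qquad\max_{[s_n,s_{n+1}]}x\le Cx(s_n)+\epsilon_n\bar x_{n+1}.$$
The sequence $\bar x_n$ is nondecreasing, so iterating the first inequality gives
$$x(s_n)\le\vartheta^nx(s_0)+\bar x_n\sum_{j<n}\vartheta^{n-1-j}\epsilon_j=o(\bar x_n).$$
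The second inequality then gives
$$\max_{[s_n,s_{n+1}]}x=o(\bar x_{n+1}). \tag{4.16}$$
For large $n$ this implies $\bar x_{n+1}\le\max(\bar x_n,1+\bar x_{n+1}/2)$, and hence $\bar x_{n+1}\le\max(\bar x_n,2)$. Thus $\bar x_n$ is bounded, and (4.16) shows that $x(t)\to0$. In other words,
$$Q\Psi_t=-\lambda(t)K\Psi_t+o(\lambda(t)^p).$$

If $\kappa\Gamma>1$, take $p=1$ and use (4.7). This proves (a).

If $\kappa\Gamma\le1$, then $\lambda^2\sim\kappa/t$, and $\|Q\Psi_t\|^2=O(\lambda^{2p})=O(t^{-p})$ for every $p\in(0,\kappa\Gamma)$. This proves (b). ∎
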